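\documentclass[english]{lipics-v2021}
\nolinenumbers
\usepackage{microtype}

\title{From Constant-Hop to Additive: Linear-Size Emulators and a Spanner Lower Bound for String Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Additive Emulators and Spanners for String Graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{String graphs, additive spanners, emulators}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
In SoCG 2023, Chan and Huang showed that string graphs have constant-hop spanners of almost linear size. Linear size now follows from the theorem that string graphs are quasi-isometric to planar graphs. These spanners may stretch every distance by a constant \emph{factor}. We ask whether the same size is possible with small \emph{additive} error, and show that the answer depends on whether the sparse graph has to be a subgraph.

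We prove that every $n$-vertex string graph has an emulator with $O(n)$ edges in which each distance $d$ becomes at most $d+O(\log\log d)$. In general graphs, linear size forces an error polynomial in $n$. For subgraphs, we prove that no such result is possible: for an absolute constant $c>0$, there are intersection graphs of $n$ convex objects in the plane, each arbitrarily close to a disk, in which every spanner with additive error $n^c$ has $\Omega(n^{1+c})$ edges.

We also show that string graphs have spanners with constant additive error and $O(n^{5/4})$ edges, which is below the $n^{4/3}$ barrier for general graphs.
\end{abstract}

\section{Introduction}

A \emph{string graph} is the intersection graph of finitely many curves, or equivalently of path-connected regions, in the plane. The class includes the intersection graphs of disks, rectangles, segments and arbitrary convex sets. Such graphs can have quadratically many edges, so one would like to replace them by sparse graphs with nearly the same distances.

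Let $G$ be an unweighted graph with $n$ vertices. A subgraph of $G$ is a \emph{$t$-hop spanner} if it turns each distance $d$ into at most $td$. It is a spanner with \emph{additive error} $\beta$ if it turns each distance $d$ into at most $d+\beta$. The second guarantee is much stronger: it implies a $(\beta+1)$-hop spanner, and it keeps long distances almost exact. An \emph{emulator} is a weighted graph on $V(G)$, not necessarily a subgraph, whose distances are at least those of $G$. Its additive error is defined in the same way. The \emph{size} of a spanner or emulator is its number of edges.

\subparagraph*{Previous results.}
Conroy and T\'oth~\cite{CT22} constructed near-linear-size hop spanners for rectangles and for fat convex objects. Chan and Huang~\cite{CH23} obtained $O_k(1)$-hop spanners of size $O(n\alpha_k(n))$ for all string graphs, where $\alpha_k$ is the $k$-th inverse Ackermann function. Bhore et al.~\cite{BCHST25} studied 2 and 3 hops in higher dimensions.

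Davies~\cite{Dav25} and Chang, Conroy, Tan and Zheng~\cite{CCTZ26} then proved that every string graph metric is within a constant factor of a planar graph metric. Replacing each edge of the planar graph by a short path gives an $O(1)$-hop spanner of size $O(n)$. Chang et al.\ also came closer to exact distances:
\begin{itemize}
\item planar emulators of size $O(n)$ with distances at most $(1+\eps)d+O(\eps^{-4}\polylog n)$;
\item covers by $O(\eps^{-3}\log(1/\eps))$ trees with distances at most $(1+\eps)d+O(1)$.
\end{itemize}
In both, the error grows linearly with $d$ for fixed $\eps$. Distance oracles with additive error 2 and polynomially superlinear space follow from star-based separators; see~\cite{FKLL26}.

Every graph has a spanner with additive error 6 and size $O(n^{4/3})$~\cite{BKMP10}. Abboud and Bodwin~\cite{AB17} proved that the exponent $4/3$ cannot be lowered for general graphs, even for emulators and error $n^{o(1)}$. At size $O(n)$, emulators of general graphs can need error $\Omega(n^{1/14})$~\cite{BHVWX24}.

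\subparagraph*{Main questions.}
With the multiplicative problem solved at linear size, two questions arise:
\begin{enumerate}
\item Can the distances of a string graph be preserved with linearly many edges and a small, purely additive error?
\item Can this be done with a subgraph, as it can for constant hop stretch?
\end{enumerate}
The planar approximation does not settle either question, since it already loses a constant factor. What remains of planarity is that two shortest paths that cross come within distance $O(1)$ of each other. Every switch from one to the other costs $O(1)$, and these costs add up. For instance, joining the boundary of each region to that of its parent in a recursive separator decomposition gives an emulator with size $O(n\log n)$ and error $O(\log n)$.

\subparagraph*{Main new results.}
We answer the first question positively, with an exponentially smaller error that does not even depend on $n$:
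\begin{itemize}
\item emulators of size $O(n)$ with distances at most $d+O(\log\log d)$, for all string graphs.
\end{itemize}
We answer the second question negatively:
\begin{itemize}
\item string graphs in which every spanner with additive error $n^c$ has size $\Omega(n^{1+c})$, for an absolute constant $c>0$.
\end{itemize}
The lower bound holds for convex objects that are arbitrarily close to disks. It therefore applies to the fat objects of~\cite{CT22,CH23}, and shows that the near-linear hop spanners of those papers have no additive counterpart. We know of no earlier superlinear lower bound for string graphs that tolerates an arbitrarily large constant error.

\subparagraph*{More new results.}
Although additive spanners of string graphs cannot have near-linear size, they can be polynomially smaller than those of general graphs:
\begin{itemize}
\item spanners of size $O(n^{5/4})$ with additive error $O(1)$, for all string graphs.
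\end{itemize}
Table~\ref{tbl:results} lists the bounds. Our emulators are not planar, so they do not address the question of Chang et al.~\cite{CCTZ26} on planar emulators with additive error.

\subparagraph*{Techniques.}
The emulator (Section~\ref{sec:emu}) uses $r$-divisions. The boundary of a region of size $r$ has $\Theta(r)$ pairs of vertices, so the usual constructions pay a linear number of edges at every level. We show that \emph{polynomially fewer} edges suffice for a region. This lets the region size jump from $r$ to $r^{1+\Omega(1)}$ at each level, and makes the total size a convergent sum. The saving comes from the graph being unweighted. Long paths have a small hitting set. The lengths of short paths form an almost Monge matrix with small integer entries, which splits into few blocks that can each be routed through one vertex. Monge matrices are a standard tool for planar graphs~\cite{FR06}, and their low complexity in the unweighted case has been used to compress planar metrics~\cite{AGMW18}. Here the Monge inequality holds only up to a constant, and we must keep that constant from accumulating.

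The lower bound (Section~\ref{sec:lower}) uses vectors in convex position to make many edge-disjoint shortest paths share vertices, as Hesse~\cite{Hes03} and Coppersmith and Elkin~\cite{CE06} did. It nests one such graph in another, in the spirit of the obstacle product~\cite{AB17}. The difficulty is that in the plane the paths cross, and crossings create shortcuts. We route all paths along a planar skeleton whose link lengths make these shortcuts useless. The skeleton has to be long, so we use convexity a second time to keep the number of vertices small.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
 & distance at most & size & \\\hline
Spanner & $O_k(d)$ & $O(n\alpha_k(n))$ & \cite{CH23}\\
Spanner & $O(d)$ & $O(n)$ & from \cite{CCTZ26,Dav25}\\
Spanner & $d+6$ & $O(n^{4/3})$ & \cite{BKMP10}\\
Emulator & $(1+\eps)d+O(\eps^{-4}\polylog n)$ & $O(n)$ & \cite{CCTZ26}\\\hline
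Emulator & $d+O(\log\log d)$ & $O(n)$ & Theorem~\ref{thm:emu}\\
Spanner & $d+O(1)$ & $O(n^{5/4})$ & Theorem~\ref{thm:spanner}\\
Spanner & $d+n^c$ & $\Omega(n^{1+c})$ & Theorem~\ref{thm:lower}\\\hline
\end{tabular}
\vspace{1ex}
\caption{Previous and new bounds for string graphs; $d$ is the original distance.}
\label{tbl:results}
\end{table}

\section{Emulators for String Graphs}\label{sec:emu}

We may assume that $G$ is connected, and we write $\dist$ for its metric. The only property of string graphs that our upper bounds use is the following.

\begin{lemma}[Planar approximation~\cite{Dav25,CCTZ26}]\label{lem:planar}
There is an absolute constant $C$ such that for every string graph $G$, some unweighted planar graph $H$ on $V(G)$ satisfies $\dist/C\le \dist_H\le C\dist$.
\end{lemma}

We take $C$ to be an integer. A \emph{division} of a graph is a family of subgraphs, called \emph{regions}, that cover its edges. A vertex in more than one region is a \emph{boundary vertex}. A walk with no internal boundary vertex lies in a single region.

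\begin{lemma}[$r$-division~\cite{KMS13}]\label{lem:division}
Let $r$ be at least a suitable constant. Every triangulated plane graph with $N>r$ vertices has a division into $O(N/r)$ connected regions, each with at most $r$ vertices and $O(\sqrt r)$ boundary vertices.
\end{lemma}

We first represent shortest paths of $G$ by walks in $H$. We then handle walks between terminals on a tree, then walks between arbitrary terminals, and finally the whole graph.

\subsection{Segments and Their Cost}

For each edge $uv$ of $G$, fix a path from $u$ to $v$ in $H$ with at most $C$ edges. Its vertices are within distance $\kappa=C^2$ of $u$ in $G$. For each pair $s,t$, fix a shortest path in $G$ and replace its edges by these paths. This gives a walk $W_{st}$ in $H$ with at most $C\dist(s,t)$ edges. A \emph{segment} is a subwalk of some $W_{st}$, in either direction.

For any walk $W=(x_0,\ldots,x_k)$ in $H$, let $\cost(W)$ be the minimum of $\sum_i\dist(v_{i-1},v_i)$ over all sequences $v_0,\ldots,v_k$ with $v_0=x_0$, $v_k=x_k$ and $\dist(v_i,x_i)\le\kappa$ for all $i$.

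\begin{observation}\label{obs:cost}
\begin{enumerate}
\item A walk from $x$ to $y$ has cost at least $\dist(x,y)$.
\item For any concatenation, $\cost(W_1W_2)\le\cost(W_1)+\cost(W_2)\le\cost(W_1W_2)+2\kappa$.
\item A segment from $x$ to $y$ has cost at most $\dist(x,y)+4\kappa$.
\item If $x_0,\ldots,x_h$ occur in this order on a segment, then $\sum_i\dist(x_{i-1},x_i)\le\dist(x_0,x_h)+O(h)$.
\end{enumerate}
\end{observation}
\begin{proof}
Part 1 is the triangle inequality. In part 2, concatenate optimal sequences for the first inequality. For the second, replace the $v_i$ at the junction by the junction vertex. Next, $\cost(W_{st})=\dist(s,t)$, since we may take $v_i$ to be the last vertex of the shortest path reached so far. Parts 3 and 4 follow by splitting $W_{st}$ at the given vertices and applying parts 1 and~2.
\end{proof}

Every emulator edge $xy$ will have weight $\dist(x,y)$, so distances never decrease. A set of edges \emph{serves} a segment from $x$ to $y$ if it contains a path from $x$ to $y$ with $O(1)$ edges and weight at most $\dist(x,y)+O(1)$. By part 4, a segment is served if it can be cut into $O(1)$ served segments. Given a parameter $L$, a segment is \emph{short} if it has at most $L$ distinct vertices. A short segment, and each subwalk of it, has cost $O(L)$.

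\subsection{Terminals on a Tree}

In this subsection, $R$ is a subgraph of $H$, and $R^+$ is a plane graph obtained from $R$ by adding edges. All segments considered are walks in $R$.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree in $R^+$, and let $Z\subseteq V(T)$ with $|Z|\le 2L$. Then $O(L^{7/4})$ edges serve all short segments that have both ends in $Z$ and no internal vertex on $T$.
\end{lemma}
\begin{proof}
There are $O(L)$ such segments with one edge, and we add those edges. Call the segments with two or more edges \emph{chords}. Assume $|Z|\ge2$, and prune $T$ until all its leaves are in $Z$.

Cut the sphere open along $T$ to get a disk. Each $z\in Z$ splits into $\deg_T(z)$ \emph{corners} on the boundary, and there are at most $3|Z|$ corners in all. Consider the graph in this disk formed by the corners, the vertices off $T$, and the edges of $R$ that join a vertex off $T$ to a corner or to another vertex off $T$. Its walks map to walks of $R$ and inherit their cost. Let $\delta(a,b)$ be the minimum cost of a walk from $a$ to $b$ in it. By Observation~\ref{obs:cost}, $\delta$ satisfies the triangle inequality, is at least $\dist$, and satisfies $\delta(a,b)\le\dist(a,b)+4\kappa$ for the two end corners of a chord. An edge added to a corner means an edge added to its vertex.

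\medskip\noindent\emph{Step 1: reducing to matrices with small entries.}
Split the cyclic sequence of corners into $q=\lceil L^{1/4}\rceil$ arcs of $O(L^{3/4})$ corners each. A pair of distinct arcs is \emph{active} if a chord joins them. Two pairs \emph{cross} if their four arcs are distinct and alternate around the disk. The active pairs that cross no active pair form an outerplanar graph, so there are fewer than $2q$ of them. Add all edges between the two arcs of each such pair, and all edges within each arc. This takes $O(L^{7/4})$ edges.

It remains to serve each other active pair with $O(L^{5/4})$ edges. Let $a_1,\ldots,a_k$ and $b_1,\ldots,b_l$ be the ends of the chords between its two arcs, numbered so that $a_1,\ldots,a_k,b_l,\ldots,b_1$ is their cyclic order. Put $M(i,j)=\delta(a_i,b_j)$. A chord of a crossing pair meets all these chords, so every $M(i,j)$ is $O(L)$.

\medskip\noindent\emph{Step 2: splitting the matrix into blocks.}
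For $i\le i'$ and $j\le j'$, define
\[
\mass([i,i']\times[j,j'])=M(i,j')+M(i',j)-M(i,j)-M(i',j').
\]
Mass is an integer, and it is exactly additive when a rectangle is cut along a row or column. Minimum-cost walks from $a_i$ to $b_{j'}$ and from $a_{i'}$ to $b_j$ must share a vertex. We call them the \emph{diagonals} of the rectangle. Exchanging their tails shows that every mass is at least $-4\kappa$. The whole matrix has mass $O(L)$.

Cut the rows into $O(L^{1/2})$ strips $[i,i']$ with $i'-i\le q$, where consecutive strips share one row. In each strip, partition the columns greedily. Starting at column $j$, stop at the first $j^*$ with $\mass([i,i']\times[j,j^*])\ge1$, output the \emph{block} $[i,i']\times[j,j^*-1]$, and continue from $j^*$. If there is no such $j^*$, output all remaining columns as a block. Every block has mass at most 0. By additivity, a strip of mass $m$ has at most $m+4\kappa+1$ blocks. So there are $O(L)$ blocks in all.

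For each block, choose a common vertex $z$ of its diagonals. Join $z$ to the corners of all rows and columns of the block. This takes $O(L\cdot q+L^{1/2}\cdot l)=O(L^{5/4})$ edges.

\medskip\noindent\emph{Step 3: one vertex serves a block.}
Fix a block $[i,i']\times[j,j']$. Call an entry $(x,y)$ \emph{good} if $\delta(a_x,z)+\delta(z,b_y)\le M(x,y)+O(1)$. It suffices to show that all entries of the block are good. The entries $(i,j')$ and $(i',j)$ are good because $z$ is on the diagonals. Add their two inequalities and use that the mass is at most 0. This shows that $(i,j)$ and $(i',j')$ are good too.

Let $i\le x\le i'$. A minimum-cost walk from $a_x$ to $b_j$ meets the walk that goes from $a_i$ to $z$ to $a_{i'}$ along the diagonals. Say it meets the part between $a_h$ and $z$ at $w$, where $h\in\{i,i'\}$. Then
\begin{align*}
\delta(a_h,w)+\delta(w,z)+\delta(z,b_j)&\le\delta(a_h,z)+\delta(z,b_j)+O(1)\\
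&\le M(h,j)+O(1)\ \le\ \delta(a_h,w)+\delta(w,b_j)+O(1).
\end{align*}
Replacing $\delta(a_h,w)$ by $\delta(a_x,w)$ on both sides shows that $(x,j)$ is good. Symmetrically, $(i,y)$ is good for $j\le y\le j'$. Adding these two inequalities and using $\delta(a_i,z)+\delta(z,b_j)\ge M(i,j)$ gives
\[
\delta(a_x,z)+\delta(z,b_y)\ \le\ M(x,y)+\mass([i,x]\times[j,y])+O(1).
\]
The rest of the block consists of three rectangles, so the mass here is at most $12\kappa$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $A,A'$ be connected subgraphs of $R^+$, and let $Z_0\subseteq V(A\cup A')$ with $|Z_0|\le L$. Then $O(L^{7/4})$ edges serve all short segments from $Z_0\cap V(A)$ to $Z_0\cap V(A')$ that have no internal vertex in $A\cup A'$.
\end{lemma}
\begin{proof}
If $A$ and $A'$ share a vertex, apply Lemma~\ref{lem:tree} to a spanning tree of their union. Otherwise, take one of the segments in question and erase its loops to get a path $Q$. Let $T$ consist of $Q$ and spanning trees of $A$ and $A'$. Apply Lemma~\ref{lem:tree} with $Z=Z_0\cup V(Q)$.

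Also join the middle vertex of $Q$ to all vertices of $Q$, and recurse on both halves. This takes $O(L\log L)$ edges. Any two vertices of $Q$ are now joined by at most two edges, through a vertex between them on $Q$. The vertices of $Q$ occur in order on a segment, so these edges serve every segment with both ends on $Q$.

A segment with no internal vertex on $Q$ is served by Lemma~\ref{lem:tree}. Any other segment is cut at its first and last internal vertices on $Q$, and all three parts are served.
\end{proof}

\subsection{Arbitrary Terminals}

The next lemma gives the polynomial saving. Put $\gamma=1/180$.

\begin{lemma}\label{lem:main}
Let $R$ be a subgraph of $H$ with at most $N$ vertices, and let $X\subseteq V(R)$. Then $O(|X|N^{1/2-\gamma}+N^{1-\gamma})$ edges serve all segments in $R$ with both ends in $X$.
\end{lemma}
\begin{proof}
We may assume that $N=|V(R)|$ and that $N$ is large. Let $\eta=1/60$ and $L=\lceil N^{1/2+\eta}\log N\rceil$. Extend $R$ to a triangulation $R^+$, and apply Lemma~\ref{lem:division} with $r=N^{1-2\eta}$. Assign each \emph{terminal} $x\in X$ to a region containing it. Add the following edges.
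\begin{enumerate}
\item For each pair of terminals joined in $R$ by a segment that is not short, fix one such segment. These at most $N^2$ segments have a hitting set of size $O((N/L)\log N)=O(N^{1/2-\eta})$. Join every terminal to every vertex of the hitting set.
\item Join every terminal to the $O(N^{1/2-\eta})$ boundary vertices of its region.
\item Apply Lemma~\ref{lem:two} to every pair of regions, with $Z_0$ their boundary vertices. This takes $O(N^{4\eta}L^{7/4})=O(N^{1-\eta})$ edges, since $4\eta+\frac74(\frac12+\eta)=\frac{233}{240}<1-\eta$.
\end{enumerate}
Step 1 serves all segments that are not short. Consider a short segment from $x$ to $y$ that contains a boundary vertex. Let $A$ and $A'$ be the regions assigned to $x$ and $y$.
\begin{itemize}
\item If $A=A'$, the first boundary vertex on the segment is in $A$, and step 2 joins it to $x$ and $y$.
\item If $A\ne A'$ and $y\in V(A)$, then $y$ is a boundary vertex of $A$, and step 2 adds $xy$.
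\item If $y\notin V(A)$, let $x'$ be the last vertex of the segment in $A$. Let $y'$ be the first vertex in $A'$ from $x'$ on. These are boundary vertices of $A$ and $A'$ respectively. Step 3 serves the part between them, and step 2 serves the other two parts.
\end{itemize}

Each remaining segment lies in one region with its boundary vertices deleted. These subgraphs are vertex-disjoint, and we recurse on their intersections with $R$. When a subgraph has at most $N^{1/3}$ vertices, for the original $N$, we join all pairs of its terminals. The recursion has constant depth. Each segment is served within a single call, so errors do not add up. A call with $N'>N^{1/3}$ vertices and terminal set $X'$ adds $O(|X'|N^{1/2-\eta}+N'/N^{\eta/3})$ edges. Summing over the calls gives the bound.
\end{proof}

\subsection{Emulator with $O(n)$ Size and $O(\log\log d)$ Error}

To make the error independent of $n$, we use weak coloring numbers.

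\begin{lemma}[Weak reachability~\cite{HOQRS17}]\label{lem:wcol}
For every planar graph and every $\rho\ge1$, there is a linear order of the vertices such that each vertex weakly reaches $O(\rho^3)$ vertices. Here $x$ \emph{weakly reaches} $w$ if $w$ is the smallest vertex of some path from $x$ to $w$ with at most $\rho$ edges.
\end{lemma}

Let $b$ be a parameter, at least the constant of Lemma~\ref{lem:division}. Put $r_0=b$ and $r_{j+1}=r_j^{1+\gamma}$. Triangulate $H$, and take an $r_j$-division at each \emph{level} $j$ with $r_j<n$. At the other levels there is one region and no boundary. Let $B_j$ be the set of all boundary vertices at levels $j$ and higher. Then $B_{j+1}\subseteq B_j$ and $|B_j|=O(n/\sqrt{r_j})$.

\begin{center}
{\bf Emulator Construction}
\end{center}
\begin{enumerate}
\item In each region of level 0, join all pairs of vertices.
\item For each $j$ with $r_j<n$ and each region $R$ of level $j+1$, apply Lemma~\ref{lem:main} to $R\cap H$ with $X=B_j\cap V(R)$.
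\item For each $j$ with $r_j<n$, apply Lemma~\ref{lem:wcol} to $H$ with $\rho_j=r_j^{1/12}$. Join each vertex of $B_j$ to all vertices that it weakly reaches.
\end{enumerate}

\subparagraph*{Additive error.}
Let $d=\dist(s,t)$. If $W_{st}$ avoids $B_0$, then step 1 adds the edge $st$. Otherwise, let $J$ be the smallest index such that $\rho_J\ge Cd$ or $W_{st}$ avoids $B_{J+1}$. Then $J=O(1+\log(1+\log d/\log b))$. For $j\le J$, let $x_j$ and $y_j$ be the first and last vertices of $W_{st}$ in $B_j$. Cut the walk at
\[
s,\ x_0,\ x_1,\ \ldots,\ x_J,\ y_J,\ \ldots,\ y_1,\ y_0,\ t.
\]
Step 1 serves the first and last parts. The part from $x_j$ to $x_{j+1}$ has both ends in $B_j$ and no internal vertex in $B_{j+1}$, so step 2 serves it. The same holds from $y_{j+1}$ to $y_j$.

If $W_{st}$ avoids $B_{J+1}$, step 2 also serves the middle part. Otherwise the middle part has at most $\rho_J$ edges, and step 3 joins both its ends to its smallest vertex. By Observation~\ref{obs:cost}, the emulator has a path from $s$ to $t$ with $O(J+1)$ edges and weight $d+O(J+1)$.

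\subparagraph*{Sparsity.}
Step 1 adds $O(nb)$ edges. For a fixed $j$, the sets $X$ in step 2 have total size $O(n/\sqrt{r_j})$. With $N=\min(r_{j+1},n)\ge r_j$, steps 2 and 3 add
\[
O\left(\frac{n}{\sqrt{r_j}}\,N^{1/2-\gamma}+\frac nN\,N^{1-\gamma}+\frac{n}{\sqrt{r_j}}\,r_j^{1/4}\right)=O\left(\frac{n}{r_j^{\gamma/2}}\right)
\]
edges, since $(1+\gamma)(\frac12-\gamma)<\frac12-\frac\gamma2$. The sum over all $j$ is $O(n)$. We now take $b$ constant.

\begin{theorem}\label{thm:emu}
Every $n$-vertex string graph has an emulator of size $O(n)$ in which any two vertices at distance $d$ are at distance at most $d+O(\log\log(d+3))$.
\end{theorem}

\subparagraph*{Remarks.}
For general $b$, the construction gives size $O(nb)$ and error $O(1+\log(1+\log d/\log b))$. It applies to every graph that satisfies the conclusion of Lemma~\ref{lem:planar}, with constants depending on $C$.

\section{Additive Spanners with $O(n^{5/4})$ Size}\label{sec:spanner}

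To get a subgraph, we realize the emulator edges by paths. We use two results on general unweighted graphs with $N$ vertices. There is a spanner with additive error 6 and size $O(N^{4/3})$~\cite{BKMP10}. For any $k$ given pairs of vertices, there is a subgraph of size $O(Nk^{1/4})$ with additive error 6 on those pairs~\cite{Kav17,Bod20}.

Run the emulator construction with $b=n^{3/4}$, and let $F$ be the set of $O(n)$ edges added in its steps 2 and 3.

\begin{center}
{\bf Spanner Construction}
\end{center}
\begin{enumerate}
\item For each edge of $H$, add a shortest path of $G$ between its ends.
\item For each region $R$ of level 0, add a spanner of $G[V(R)]$ with additive error 6.
\item Add a subgraph of $G$ with additive error 6 on the pairs in $F$.
\end{enumerate}

\subparagraph*{Additive error.}
The walk $W_{st}$ passes through all vertices of the chosen shortest path from $s$ to $t$. If it avoids $B_0$, that path lies in some $G[V(R)]$, and step 2 suffices.

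Otherwise $J=O(1)$, so $x_0$ and $y_0$ are joined by $O(1)$ edges of $F$ with total weight $\dist(x_0,y_0)+O(1)$. Step 3 realizes each of them with error 6. Let $u$ be the last vertex of the shortest path that $W_{st}$ reaches at or before $x_0$. The path from $s$ to $u$ lies in one $G[V(R)]$, so step 2 has error 6 on this pair. Since $\dist_H(u,x_0)\le C$, step 1 joins $u$ to $x_0$ with at most $C^2$ edges. The part from $y_0$ to $t$ is symmetric, and the total error is $O(1)$.

\subparagraph*{Sparsity.}
The three steps add $O(n)$, $O((n/b)\cdot b^{4/3})$ and $O(n\cdot n^{1/4})$ edges.

\begin{theorem}\label{thm:spanner}
Every $n$-vertex string graph has a spanner of size $O(n^{5/4})$ whose additive error is an absolute constant.
\end{theorem}

\section{A Lower Bound for Additive Spanners}\label{sec:lower}

For each integer $D\ge2$, we construct a graph with $n=D^{O(1)}$ vertices in which every spanner with additive error $D$ has $\Omega(Dn)$ edges. The graph consists of many shortest paths, called \emph{tracks}, lying over a planar graph $\Gamma$. Certain parts of $\Gamma$, called \emph{tubes}, have $\Omega(D)$ times as many track edges over them as the graph has vertices. We will show that half of these edges are needed.

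Write $[k]=\{0,\ldots,k-1\}$, and put
\[
S=D^{13},\qquad B=S^8,\qquad T=B/D^{11},\qquad \Lambda=9BD^2.
\]
A \emph{label} is a triple $(p,a,z)$ with $p\in[D]$, $a\in[S]$ and $z=(y,f)\in[S^3]\times[S^4]$. We call $p$ its \emph{class}. Each class has $B$ labels. The \emph{slope} of the label is $\mu=8Bp+2k$, where $k\in[B]$ is the lexicographic rank of $(a,y,f)$. Slopes are even and increase with the lexicographic order of labels.

\subsection{The Planar Skeleton}

A \emph{step} consists of a left and a right \emph{column} of vertices, each indexed by integer \emph{rows}, and of \emph{links} between them. A link of length $\lambda$ is a path with $\lambda$ edges. Steps are concatenated by identifying columns. We use two basic kinds, both planar.
\begin{itemize}
\item A \emph{threshold step} with base $\lambda$ and threshold $\theta\ge0$ has a \emph{straight} link of length $\lambda$ from each row $i$ to row $i$. It also has a \emph{rising} link of length $\lambda+\theta$ from row $i$ to row $i+1$.
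\item A \emph{tube step} has only a link of length $D^4$, a \emph{tube}, from each row $i$ to row $i$.
\end{itemize}
Given a slope $\sigma\in[0,\lambda]$, give the vertex in row $i$ the \emph{potential} $\sigma i$ plus a constant depending on the column. The constant grows by $\lambda+\min(0,\theta-\sigma)$ over a threshold step, and by $D^4$ over a tube step. Across each link, the potential then grows by an amount between 0 and the length. The length minus this amount is the \emph{slack}, and links with no slack are \emph{tight}. Tubes are tight. A straight link is tight if and only if $\sigma\le\theta$, and a rising link if and only if $\sigma\ge\theta$.

\subparagraph*{Hubs.}
A \emph{hub} is the following sequence of steps, in which all threshold steps have base $2D$:
\begin{enumerate}
\item a \emph{fan}, made of $T$ steps with threshold $2p$ for each $p\in[D]$;
\item $T/D$ \emph{rounds}, each made of a tube step followed by steps with thresholds $1,3,\ldots,2D-3$;
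\item a second fan.
\end{enumerate}
For $p\in[D]$ and $r\in[T]$, \emph{route} $(p,r)$ starts in row $-pT$ and uses only links that are tight for slope $2p$. It has a choice only at the $T$ steps with threshold $2p$ in each fan. It rises at the first $r$ of them in the first fan, and at the first $T-r$ in the second.

Thus the route is in row $r+pk<2T$ at the tube step of round $k\in[T/D]$, and it ends in row $pT/D+pT+T$. Its ends depend only on $p$, and we call them \emph{entry port $p$} and \emph{exit port $p$}. We keep only a finite range of rows that contains all routes.

A \emph{hub step} has one hub for each integer $h$. For each $p\in[D]$, row $2Dh-p$ of the left column is linked to entry port $p$ of this hub. Exit port $p$ is linked to row $2Dh+p$ of the right column. Both \emph{port links} have length $\Lambda+4Bp^2$. The ports occur in the same vertical order as their rows, so a hub step is planar.

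\subparagraph*{The skeleton.}
Outside hubs, all threshold steps have base $\Lambda$ and an odd threshold below $8BD$.
\begin{itemize}
\item A \emph{transit} has $2D-2$ steps with threshold $8Bp-1$, for each $p=1,\ldots,D-1$.
\item A \emph{filter} has one threshold between each two lexicographically consecutive values of $(p,a)$, separating their slopes, and one \emph{extra} threshold. Each is used for $2D$ steps.
\item A \emph{phase} is a filter followed by $S^2$ repetitions of a hub step and a transit.
\item A \emph{period} consists of $DB$ phases. Their extra thresholds are the numbers $\mu+1$, where $\mu$ ranges over all slopes of labels.
\end{itemize}
The skeleton $\Gamma$ consists of $16DS^4$ periods and one last filter. Its steps and columns outside hubs, including the hub steps themselves, are called \emph{outer}. It has $K=16D^2S^{14}$ hub steps. Let $N=O(D^2K)$ be the number of outer steps.

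\begin{lemma}\label{lem:potential}
For each label, with class $p$ and slope $\mu$, there is an integer potential $\varphi$ on $V(\Gamma)$ that grows by 0 or 1 along every edge from left to right and has the following properties. The slacks are those for slope $\mu$ in outer threshold steps, and those for slope $2p$ inside hubs. The port links of class $p$ are tight, and all other port links have slack at least $B$.
\end{lemma}
\begin{proof}
Use slope $\mu$ on outer columns and slope $2p$ inside hubs. Choose the additive constant of each hub, and of the column after it, so that the port links of class $p$ are tight. This is consistent, because the hubs of a step are translates of each other.

Across a port link of class $p'$, the potential grows by $\Lambda+4Bp^2+\mu(p'-p)+\Delta$. Here $\Delta$ is the difference of the potentials of two ports on the same side of a hub, so $|\Delta|\le2D\cdot2DT\le B$. The growth is nonnegative since $\mu<8BD$. For $p'\ne p$, the slack is
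\[
4B(p'-p)^2-(\mu-8Bp)(p'-p)-\Delta\ \ge\ 4B|p'-p|-2B|p'-p|-B\ \ge\ B.
\]
Finally, extend $\varphi$ to the interior of each link in increments of 0 or 1.
\end{proof}

\subsection{The Graph}

For an integer $a$, define
\[
u_a=(a,-a^2),\qquad g_a(y,f)=2ay+f,\qquad\text{so that}\qquad g_a(u_{a'})=a^2-(a-a')^2.
\]
Let $U=[D^5]\times[D^6]$, a set of $D^{11}$ points. We give each label $(p,a,(y,f))$ two more attributes.
\begin{itemize}
\item Its \emph{route number} $r\in[T]$ is the lexicographic rank of $(a,y,\lfloor f/D^{11}\rfloor)$. There are exactly $T$ such triples.
\item Its \emph{channel} $\zeta$ is the point of rank $f\bmod D^{11}$ in $U$, sorted by increasing $g_p$ with ties broken arbitrarily.
\end{itemize}
A label is determined by $p$, $r$ and $\zeta$.

For each label and each $h\in[N]$, a \emph{track} starts in row $2Dh-p$ of the first column and runs to the last column. It follows the tight links for its label, and takes route $(p,r)$ in every hub. This is well defined. A hub step raises the track by $2p$ rows, a transit by $(2D-2)p$ rows, and a filter by a multiple of $2D$. So the track always arrives at a hub step in a row congruent to $-p$ modulo $2D$. Tracks with the same label are translates by multiples of $2D$ rows, and never use the same hub.

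\begin{center}
{\bf Lower Bound Construction}
\end{center}
\begin{enumerate}
\item Take disjoint copies of all tracks. Each vertex of a copy lies \emph{over} a vertex of $\Gamma$.
\item At the $i$-th vertex of a tube, $0\le i\le D^4$, a track with class $p$ and channel $\zeta$ has \emph{position} $\zeta+iu_p$. Identify the vertices that lie over the same tube vertex and have the same position.
\item Let $1\le j<S^2$. On leaving the $j$-th hub step of a phase, a track with label $(p,a,z)$ has \emph{position} $z+ju_a$. Identify the tracks with the same exit port and the same position, along the whole stretch from that port to the next entry port, both ports included.
\item Add all edges between vertices that lie over the same vertex of $\Gamma$.
\end{enumerate}
Step 3 makes sense because tracks with the same exit port have the same class, and so follow the same path in the transit. Let $G$ be the resulting graph and $n$ its number of vertices.

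\subparagraph*{Counting.}
Call a track edge over a tube a \emph{tube edge}. It belongs to only one track, because the positions of its ends determine $p$ and $\zeta$, and the row of the tube then determines $r$. There are $NDB$ tracks, each with $TD^3$ tube edges per hub. So each hub step has exactly $NBTD^4$ tube edges.

We now count vertices per hub step. The tracks rise by at most $2DN$ rows in all, so they use $O(N)$ hubs of each step.
\begin{itemize}
\item A hub has $(T/D)\cdot2T$ tubes in use, and at most $4D^{11}$ positions occur over each tube vertex. This gives $O(NT^2D^{14})=O(NBTD^3)$ vertices.
\item Elsewhere in a hub, each track has $O(D^2T)$ vertices. This gives $O(NBTD^3)$ vertices.
\item A stretch in step 3 has length $O(D^2\Lambda)=O(BD^4)$. At most $4S^7=4B/S$ positions occur at each of the $O(ND)$ exit ports. This gives $O(NB^2D^5/S)=O(NBTD^3)$ vertices.
\item In the rest of a phase, each track has $O(D^2S\Lambda)$ vertices. Dividing by the $S^2$ hub steps of the phase again gives $O(NB^2D^5/S)$. The last filter only affects the constant.
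\end{itemize}
Hence $n=O(KNBTD^3)=O(D^{570})$, and there are $\Omega(Dn)$ tube edges.

\subparagraph*{Additive error.}
Let $\widehat G$ be a spanner of $G$ with additive error $D$. Fix a track $P$ with label $(p,a,z)$ and ends $s,t$. We show that $\widehat G$ contains all edges of $P$ in at least half of the periods.

Lift the potential $\varphi$ of this label to $G$. It changes by at most 1 along each edge, and $P$ has length $\varphi(t)-\varphi(s)$. So $\widehat G$ has a path $W$ from $s$ to $t$ with at most $\varphi(t)-\varphi(s)+D$ edges. Call an edge of $W$ a \emph{fault} unless it increases $\varphi$ by 1. There are at most $D$ faults, and they cut $W$ into at most $D+1$ \emph{runs}. A run moves from left to right along track edges. It changes tracks only at identified vertices, and every link that it fully traverses is tight.

Traversing a link of an outer threshold step or a port link backwards takes more than $D$ faults. So does traversing a port link of a class other than $p$. Thus $W$ crosses the outer steps in order, and uses only ports of class $p$. Its row then changes exactly as the row of $P$ does, except at non-tight links of outer threshold steps. Each of these contains a fault and shifts the row by one. Therefore:
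\begin{equation}\label{eq:near}
\text{in every outer column, the rows of $W$ and $P$ differ by at most $D$.}
\end{equation}

\begin{lemma}\label{lem:hub}
Suppose a run crosses a hub, leaving the entry port on a track with label $(p,a',(y,f))$. Then it reaches the exit port on a track with label $(p,a',(y,f'))$, where $f'\le f$. If $f'=f$, it follows one track through the hub.
\end{lemma}
\begin{proof}
Between the ports, tracks share vertices only over tubes. Suppose the run enters a tube on a track of class $p$ with channel $\zeta$. After the tube, it follows a single track through the thresholds $1,3,\ldots,2D-3$, along links that are tight for slope $2p$. So this track also has class $p$. It was in the same tube, so it has the same route number. Let $\zeta'$ be its channel.

Each of the $D^4$ edges in the tube changes the position by some $u_{p'}$, and the total change is $\zeta'+D^4u_p-\zeta$. Applying $g_p$ gives $g_p(\zeta')\le g_p(\zeta)$. Equality holds only if every $p'$ equals $p$, and then the run stays on its track. Otherwise $\zeta'$ has smaller rank than $\zeta$. The route number fixes $a'$, $y$ and $\lfloor f/D^{11}\rfloor$, so $f$ decreases. Apply this to each round in turn.
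\end{proof}

\begin{lemma}\label{lem:phase}
Suppose a run crosses a phase and the next filter. Then it follows tracks with labels $(p,a,z^-)$ and $(p,a,z^+)$ in the two filters, where $g_a(z^+)\le g_a(z^-)$. If equality holds, it follows one track throughout.
\end{lemma}
\begin{proof}
Nothing is identified in a filter, so the run follows a single track there. This track is on the same side of every threshold of the filter as $P$. Its label therefore begins with $(p,a)$.

By Lemma~\ref{lem:hub}, the run enters the $j$-th hub with a label $(p,a_j,z_j)$ and leaves with a label $(p,a_j,z_j')$. Here $g_a(z_j')\le g_a(z_j)$, with equality only if it keeps its track in the hub. The first of these labels is $(p,a,z^-)$, and the last is $(p,a,z^+)$. By step 3, $z_j'+ju_{a_j}=z_{j+1}+ju_{a_{j+1}}$ for $1\le j<S^2$.

Put $h_0=g_a(z^-)$ and $h_j=g_a(z_j'+ju_{a_j})$. Then
\[
h_j\ \le\ g_a(z_j+(j-1)u_{a_j})+g_a(u_{a_j})\ =\ h_{j-1}+a^2-(a-a_j)^2.
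\]
Since $h_{S^2}=g_a(z^+)+S^2a^2$, summing gives $g_a(z^+)\le g_a(z^-)$. Equality forces $a_j=a$ and $z_j'=z_j$ for all $j$. Then $z_{j+1}=z_j$ as well, and the track never changes.
\end{proof}

Cut $W$ at its first visit to each outer column, so that each fault belongs to one outer step. At most $2D$ periods have a fault in the period or in the filter after it. Any other period, together with that filter, is crossed by a single run. The function $g_a$ takes values in $[3S^4]$ on labels. By Lemma~\ref{lem:phase}, each run therefore changes tracks in at most $3S^4$ of these periods.

So in all but $2D+3(D+1)S^4\le8DS^4$ periods, $W$ follows a single track along tight links. The extra thresholds of a period separate any two slopes, so this track has the label of $P$. Distinct tracks with this label are at least $2D$ rows apart. By~\eqref{eq:near}, the track is $P$ itself.

Thus $\widehat G$ contains half of the tube edges of every track, and has $\Omega(Dn)$ edges.

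\subsection{Representation by Convex Objects}

The vertices over each vertex of $\Gamma$ form a clique, and contracting these cliques gives a subgraph of $\Gamma$. Pach, Reed and Yuditsky~\cite{PRY20} used disk packings to represent graphs of this kind by convex sets. We include the argument, with a disk added to each set. Call a convex set an \emph{$\eps$-near-disk} if it lies between two concentric disks whose radii are $1-\eps$ and $1+\eps$ times some positive number.

\begin{lemma}\label{lem:convex}
Suppose $V(G)$ is partitioned into cliques whose contraction yields a planar graph. For every $\eps\in(0,1)$, the graph $G$ is an intersection graph of $\eps$-near-disks.
\end{lemma}
\begin{proof}
By Koebe's theorem, there are disks $O_X$ with disjoint interiors, one for each clique $X$, that touch exactly when their cliques are adjacent. Order each adjacent pair as $(X,Y)$. For every $v\in Y$, choose a distinct point $q_{X,v}$ on the boundary of $O_X$, within distance $\xi$ of the point where $O_X$ touches $O_Y$. Give this point to $v$ and to each neighbor of $v$ in $X$. The object of a vertex is the convex hull of its points and of its clique's disk, shrunk about the center by the factor $1-\eps$.

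For small $\xi$, these objects are $\eps$-near-disks, and objects from non-adjacent cliques are disjoint. Adjacent vertices clearly have intersecting objects. Let $u\in X$ and $v\in Y$ be non-adjacent, where $(X,Y)$ is an ordered adjacent pair. Consider the tangent line to $O_X$ at $q_{X,v}$. As $\xi\to0$, it tends to the common tangent of the two disks at their touching point. So for small $\xi$, the object of $v$ lies strictly beyond this line except for the point $q_{X,v}$. The object of $u$ lies strictly on the side of $O_X$, because its points near $q_{X,v}$ are other points of the same circle. The two objects are therefore disjoint.
\end{proof}

Given a large $n$, put $D=\lfloor n^{1/600}\rfloor$. Take as many disjoint copies of the graph as fit into $n$ vertices, and pad with isolated vertices.

\begin{theorem}\label{thm:lower}
Let $c=1/600$. For every $\eps\in(0,1)$ and every large $n$, there is an intersection graph of $n$ convex $\eps$-near-disks in the plane in which every spanner with additive error $n^c$ has size $\Omega(n^{1+c})$. In particular, this holds for some $n$-vertex string graph.
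\end{theorem}

\subparagraph*{Remarks.}
We made no effort to optimize $c$. By Theorem~\ref{thm:emu}, the same graphs have emulators of linear size with error $O(\log\log n)$.

\section{Open Questions}

We do not know whether the error in Theorem~\ref{thm:emu} can be made an absolute constant, even at size $O(n\polylog n)$. For spanners with constant error, our results place the exponent of the size between $1+c$ and $5/4$, and its value is open.

Our lower bound needs objects of large description complexity. Do intersection graphs of disks, or of line segments, have additive spanners of near-linear size? Finally, our upper bounds depend on paths crossing in the plane, and we do not know what is possible for balls in $\mathbb{R}^3$.

\end{document}
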